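\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Non-degeneracy for the fractional H\'enon equation]{A short proof of the
non-degeneracy of the bubble for the critical fractional H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alarc\'on, Barrios and Quaas: every
positive radial solution of
\[
(-\Delta)^s u=|x|^\alpha u^{\frac{N+2s+2\alpha}{N-2s}}\quad\text{in }\R^N
\]
is non-degenerate in the radial class. For solutions of Morse index one, the
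proof consists of a count of sign changes, a dilation identity and an inequality
between monotone functions of one variable. A shooting argument then removes the
assumption on the index. It also shows that, for $N\ge2$, the positive radial
solution is unique up to scaling.
\end{abstract}
\maketitle

\section{Introduction}

To use a solution in a Lyapunov--Schmidt reduction or in a bifurcation argument,
one must know the kernel of its linearization. For radial solutions of second
order equations this is a question about ordinary differential equations. For
the fractional Schr\"odinger equation it was settled, in the case of ground
states, by Frank and Lenzmann \cite{FL} and by Frank, Lenzmann and Silvestre
\cite{FLS}. Their proofs combine a bound on the number of sign changes with the
homogeneity of $(-\Delta)^s$.

This note concerns the critical fractional H\'enon equation
\begin{equation}\label{P}
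(-\Delta)^sU=|x|^\alpha U^p\quad\text{in }\R^N,\qquad
p=\frac{N+2s+2\alpha}{N-2s},
\end{equation}
where $0<s<1$, $N>2s$ and $\alpha>-2s$. As in \cite{ABQ}, positive radial
solutions are understood to be bounded and of fast decay, that is,
$U\le C(1+|x|)^{2s-N}$; see \cite{BQ} for their existence and decay. When
$s<\frac12$, it is a standing assumption in \cite{ABQ} that
$\alpha<\frac{2s(N-1)}{1-2s}$. We need it only in dimension one, where it reads
$\alpha<0$. Put $\beta=\frac{N-2s}2$.

\begin{theorem}\label{main}
Let $0<s<1$, $N>2s$ and $\alpha>-2s$, with $\alpha<0$ if $N=1$. Let $U$ be any
positive radial solution of \eqref{P}. Then the radial solutions
$w\in\dot H^s(\R^N)$ of
\[
(-\Delta)^sw=p|x|^\alpha U^{p-1}w
\]
are exactly the multiples of $z=\beta U+x\cdot\nabla U$.
\end{theorem}

This is \cite[Theorem 1.1]{ABQ}. The case $\alpha=0$ is due to D\'avila, del Pino
and Sire \cite{DDS}, and the local equation was treated by Gladiali, Grossi and
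Neves \cite{GGN}. For $\alpha<0$ there are proofs by Musina and Nazarov \cite{MN},
by Ao, DelaTorre and Gonz\'alez \cite{ADG}, and by De Nitti, Glaudo and K\"onig
\cite{DGK}. For $\alpha>0$ we know of no treatment other than \cite{ABQ}.

We work in Emden--Fowler variables. The map $v\mapsto|x|^{-\beta}v(\log|x|)$
identifies $H^s(\R)$ with $\dot H^s_{\rm rad}(\R^N)$. Up to the factor
$|\mathbb S^{N-1}|$, it turns the squared norms of $\dot H^s$ and of
$L^2(|x|^{-2s}dx)$ into $\langle Pv,v\rangle$ and $\|v\|_2^2$, where $P$ is the
Fourier multiplier with symbol
\begin{equation}\label{symbol}
\Theta(\xi)=4^s\,
\frac{\big|\Gamma\big(\frac{\beta+2s+i\xi}2\big)\big|^2}
     {\big|\Gamma\big(\frac{\beta+i\xi}2\big)\big|^2}
\end{equation}
(see \cite{DG}). If $U=|x|^{-\beta}Q(\log|x|)$, then \eqref{P} becomes $PQ=Q^p$,
dilations become translations, and $z$ becomes $Q'$. So Theorem \ref{main} is
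equivalent to the following statement, which is \cite[Theorem 1.2]{ABQ}.

\begin{theorem}\label{line}
Under the assumptions of Theorem \ref{main}, the kernel of $P-pQ^{p-1}$ in
$L^2(\R)$ is spanned by $Q'$.
\end{theorem}

\begin{remark}
i) The theorem of \cite{ABQ} is worded in $L^2(\R^N)$ and is meant in the radial
class; for $\alpha=0$ the functions $\partial_jU$ also solve the linearized
equation. Radial $L^2$ elements of the kernel lie in $H^s\subset\dot H^s$, so
Theorem \ref{main} covers them.

ii) The proof in \cite{ABQ} is written for solutions of Morse index one (see
Remark 1.3 there). Its last step differentiates $Q$ with respect to $p$. That
derivative is not constructed there, and one usually obtains it from
non-degeneracy. We use neither the derivative nor an assumption on the index.
\end{remark}

Let us describe the proof for $N\ge2$. The operator $P$ is not homogeneous, so
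the scaling argument of \cite{FL} is not available. What replaces it is the
identity $tG=G*\sigma$, where $G$ is the Green function of $P$ and $\sigma$ is an
explicit odd function, decreasing on $(0,\infty)$. If $\phi$ is an even element
of the kernel, this identity makes a weighted average of the correlation
$C=\phi*Q^p$ equal to $C(0)$. If the Morse index is one, then $\phi/Q'$ is
monotone, and we show that this forces $C$ to have a strict extremum at $0$. The
two facts are incompatible.

To remove the assumption on the index, we add a constant $\kappa$ to the equation
and use $Q(0)$ as a shooting parameter. This gives a single curve of solutions,
along which $\kappa$ vanishes at most once. As a result we also obtain the
uniqueness theorems of \cite{ABQ}, stated there for $N\ge3$ and index one, with
no continuation in $s$, implicit function theorem or blow-up analysis.

\begin{theorem}\label{unique}
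Let $0<s<1$, $N\ge2$ and $\alpha>-2s$. Up to scaling, \eqref{P} has at most one
positive radial solution, and its Morse index in the radial class is one.
\end{theorem}

Several ideas are borrowed. The count of sign changes is that of \cite{FL}, and
the treatment of odd functions is close to the Picone identity of Fall and Weth
\cite{FW}. The monotonicity of $\phi/Q'$, and the plan of combining it with a
dilation identity, appear in the work of Su, Zhang and Zhang \cite{SZZ} on the
operator $-\partial_x^2+(-\partial_x^2)^s+1$. The inequalities \eqref{ham} are a
form of the monotonicity formula of Cabr\'e and Sire \cite{CaS,FLS}, written for
the system of ordinary differential equations of \cite{ODE}. Such formulas were
applied to the difference of two solutions in \cite{plasma,AL,SZZ}, and Ahrend and
Lenzmann \cite{AL} combined one with Schauder's theorem at a prescribed value at
the origin. The scheme of the shooting argument is Kwong's \cite{Kw}, and the
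case $N=1$ is a variant of the argument in \cite{MN}. For the one-dimensional
fractional Schr\"odinger equation, Jiang, Zeng and Zhou \cite{JZZ} removed the
index assumption for a range of exponents by a different method. To our
knowledge, the new points here are the use of Lemma \ref{dil}, the inequality in
Step 3 of Proposition \ref{key}, and the way the index is computed in
Section~\ref{cont}.

Section 2 proves non-degeneracy for index one and $N\ge2$. Section 3 removes the
assumption on the index, proves uniqueness, and treats $N=1$.

\section{Non-degeneracy}

\subsection{Some preliminaries}

The operator $P^{-1}$ is convolution with the spherical mean of the Riesz kernel,
\[
G(t)=c\int_{\mathbb S^{N-1}}\frac{d\omega}{(2\cosh t-2\omega_1)^{\beta}}
=c'e^{-\beta|t|}\,{}_2F_1\big(\beta,1-s;\tfrac N2;e^{-2|t|}\big).
\]
Expanding the hypergeometric series gives
\begin{equation}\label{G}
G(t)=\sum_{j\ge0}c_je^{-\lambda_j|t|},\qquad \lambda_j=\beta+2j,\qquad
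0<c_j\le C(1+j)^{-2s}.
\end{equation}
Thus $G$ is positive, strictly decreasing in $|t|$ and exponentially decaying,
and $G\in L^1\cap L^q$ for some $q>1$. We put
$\A=\Theta(0)=\min\Theta=1/\int G$. On even and odd functions, $G$ acts through
the positive kernels
\[
G_\pm(t,\tau)=G(t-\tau)\pm G(t+\tau),\qquad t,\tau>0 .
\]
A solution $U$ is the Riesz potential of $|x|^\alpha U^p$, since the difference
is $s$-harmonic and vanishes at infinity. Hence
\begin{equation}\label{Q}
Q=G*Q^p,\qquad 0<Q\le Ce^{-\beta|t|}.
\end{equation}

\begin{lemma}\label{dil}
We have $tG=G*\sigma$, where $\sigma(y)=\operatorname{sgn}(y)\,k(|y|)$ and
\[
k(y)=e^{-(\frac N2-1)y}\,\frac{\sinh sy}{\sinh y}.
\]
If $N\ge2$, then $k'<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{symbol} and the product formula for the Gamma function,
\[
\frac{\Theta'(\xi)}{\Theta(\xi)}
=\sum_{j\ge0}\Big(\frac{2\xi}{\xi^2+\lambda_j^2}
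-\frac{2\xi}{\xi^2+(\lambda_j+2s)^2}\Big)
=2\int_0^\infty k(y)\sin\xi y\,dy,
\]
because $k(y)=\sum_j(e^{-\lambda_jy}-e^{-(\lambda_j+2s)y})$. As
$\widehat G=1/\Theta$, this says that $i\widehat G'=\widehat G\,\widehat\sigma$.
The last claim holds because $s\coth sy<\coth y$.
\end{proof}

By a \emph{potential} we mean a bounded even function $V\ge0$ that has a limit
$V(\infty)<\A$. By Weyl's theorem, the essential spectrum of $P-V$ then lies in
$(0,\infty)$. Let $\Lambda(V)$ be the second min-max value of $P-V$ on even
functions. It is continuous in $V$ for the uniform norm, and it can vanish only
if $P-V$ has a nontrivial even kernel.

\begin{lemma}\label{reg}
Let $V$ be a potential. If $\phi=G*(V\phi)$ and $\phi\in L^r$ for some
$1\le r\le\infty$, then $\phi$ is continuous and belongs to $L^1\cap L^\infty$.
\end{lemma}

\begin{proof}
Write $V=V_1+V_2$, with $\|V_1\|_\infty<\A$ and $V_2$ bounded and compactly
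supported. The Neumann series for $\phi=(1-GV_1)^{-1}G(V_2\phi)$ converges in
$L^r$ and in $L^1$. Finitely many applications of Young's inequality give
$\phi\in L^\infty$, and then $G*(V\phi)$ is continuous.
\end{proof}

\begin{lemma}\label{schur}
Let $V$ be a potential, and let $v>0$ satisfy $G_\pm(Vv)\le v$ on $(0,\infty)$.
Then, for $\eta\in L^2(0,\infty)$,
\begin{equation}\label{S}
\int_0^\infty V\eta\,G_\pm(V\eta)\le\int_0^\infty V\eta^2 .
\end{equation}
Hence $P-V\ge0$ on even (resp.\ odd) functions. If $G_\pm(Vv)=v$, then every even
(resp.\ odd) element of $\ker(P-V)$ is a multiple of $v$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
To get \eqref{S}, integrate
$2\eta(t)\eta(\tau)\le\eta(t)^2\frac{v(\tau)}{v(t)}
+\eta(\tau)^2\frac{v(t)}{v(\tau)}$ against $G_\pm(t,\tau)V(t)V(\tau)$. Thus
$\|V^{1/2}G^{1/2}\|\le1$ on functions of the given parity, which means $V\le P$
there. If $\eta=G_\pm(V\eta)$, then equality holds in \eqref{S}. So $\eta=cv$ on
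$\{V>0\}$, and therefore everywhere.
\end{proof}

\begin{lemma}\label{sym}
After a translation, a solution of \eqref{Q} is even and nonincreasing on
$(0,\infty)$.
\end{lemma}

\begin{proof}
We move planes in integral form, as in \cite{CLO}. For $t>a$ let
$d_a(t)=Q(2a-t)-Q(t)$, and let $E_a=\{t>a:d_a(t)<0\}$. Then
\[
d_a(t)=\int_a^\infty\big[G(t-\tau)-G(t+\tau-2a)\big]
\big[Q(2a-\tau)^p-Q(\tau)^p\big]\,d\tau ,
\]
and the first bracket is positive. With $W=pQ^{p-1}$ it follows that
\[
\sup\,(d_a)_-\le\|G*(W\one_{E_a})\|_\infty\,\sup\,(d_a)_- .
\]
So $E_a$ is empty as soon as $\|W\one_{E_a}\|_{q'}$ is small, and in particular
for large $a$. Let $a_0$ be the least number such that $E_a$ is empty for all
$a\ge a_0$; it is finite because $Q(-\infty)=0$. If $d_{a_0}\not\equiv0$, then
$d_{a_0}>0$. In that case $\one_{E_a}\to0$ a.e.\ as $a\to a_0$, so $E_a$ is empty
for $a$ near $a_0$, a contradiction. Hence $Q$ is symmetric about $a_0$ and
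nonincreasing beyond it.
\end{proof}

With Section 3 in mind, we allow a constant in the equation.

\begin{definition}
A \emph{profile} is a bounded continuous even function $Q$, nonincreasing on
$(0,\infty)$, such that $Q(0)>0$ and, for some constant $\kappa$,
\[
Q=G*Q_+^p+\kappa,\qquad p\,Q(\infty)_+^{p-1}\le\A .
\]
We write $F=Q_+^p$, $W=pQ_+^{p-1}$ and $\psi=-Q'$.
\end{definition}

Solutions of \eqref{Q}, once centered, are profiles with $\kappa=0$. For any
profile we have $\kappa=Q(\infty)-Q(\infty)_+^p/\A$. By the bound on $Q(\infty)$,
this makes $Q(\infty)$ a continuous increasing function of $\kappa$, equal to
$\kappa$ when $\kappa\le0$. Since $dF$ is a finite measure, $\psi=G*(-dF)$ is
integrable. Hence $F'=-W\psi$ and $\psi=G_-(W\psi)$, so $\psi>0$ on $(0,\infty)$
unless $Q$ is constant.

Suppose now that $\kappa\le0$, so that $W(\infty)=0$. By Lemmas \ref{reg} and
\ref{schur}, $\psi$ is continuous and
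\begin{equation}\label{odd}
P-W\ge0\text{ on odd functions, and its odd kernel is }\R\psi .
\end{equation}
Moreover $F\in L^1$: it has compact support if $\kappa<0$, and Lemma \ref{reg}
applies with $V=Q^{p-1}$ if $\kappa=0$. So $u:=Q-\kappa=G*F$ is positive and
integrable. Being monotone on each half-line, it also satisfies $t\psi\in L^1$.

\subsection{Sign changes}

\begin{lemma}\label{osc}
Let $Q$ be a profile with $\kappa\le0$ and $\Lambda(W)\ge0$. Then no
$\phi\in\ker(P-W)$ takes values of strictly alternating signs at four points
$t_1<t_2<t_3<t_4$.
\end{lemma}

\begin{proof}
Let $w=|x|^{-\beta}\phi(\log|x|)$ and $\mathcal V=|x|^{-2s}W(\log|x|)$, so that
$(-\Delta)^sw=\mathcal Vw$. By \eqref{odd} and $\Lambda(W)\ge0$, we have
$\int\mathcal V\eta^2\le\|\eta\|_{\dot H^s}^2$ for all $\eta$ in a subspace $Z$
of $\dot H^s_{\rm rad}$ of codimension at most one.

We use the extension of Caffarelli and Silvestre \cite{CS}; see also
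\cite[Section 5]{FLS}. With a suitable constant $d_s>0$, the energy
$D(v)=d_s\iint_{\R^{N+1}_+}y^{1-2s}|\nabla v|^2$ satisfies
$D(v)\ge\|v(\cdot,0)\|^2_{\dot H^s}$. Equality holds only if $v$ is the Poisson
extension of its trace, and then $v$ is real analytic for $y>0$. The extension
$\tilde w$ of $w$ satisfies $D(\tilde w,v)=\int\mathcal Vw\,v(\cdot,0)$ for all
$v$ of finite energy. It is a continuous function of $(|x|,y)$ in the closed
quadrant minus the origin.

Suppose that the four points exist. A path in the quadrant from $(e^{t_1},0)$ to
$(e^{t_3},0)$ meets every path from $(e^{t_2},0)$ to $(e^{t_4},0)$. So
$\{\tilde w\ne0\}$ has at least three components $\Omega_1,\Omega_2,\Omega_3$.
Choose $v=(a_1\one_{\Omega_1}+a_2\one_{\Omega_2})\tilde w\not\equiv0$ with trace
in $Z$. Testing the equation of $\tilde w$ with $\one_{\Omega_i}\tilde w$ gives
\[
D(v)=\int\mathcal V\,v(\cdot,0)^2\le\|v(\cdot,0)\|_{\dot H^s}^2 .
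\]
Hence $v$ is analytic for $y>0$. It vanishes on $\Omega_3$, so $v\equiv0$, a
contradiction.
\end{proof}

\subsection{Non-degeneracy for Morse index one}

\begin{proposition}\label{key}
Let $N\ge2$, and let $Q$ be a profile with $\kappa\le0$ and $\Lambda(W)\ge0$.
Then $\ker(P-W)=\R\psi$. In particular, $\Lambda(W)>0$.
\end{proposition}

\begin{proof}
By \eqref{odd}, it suffices to exclude an even element $\phi\ne0$ of the kernel.
Write $\{Q>0\}=(-\rho,\rho)$ with $\rho\le\infty$, and put
\begin{equation}\label{C}
C(y)=\int_\R\phi(t)F(t-y)\,dt=\int_\R W(t)\phi(t)\,u(t-y)\,dt .
\end{equation}
The two integrals agree because $\phi=G*(W\phi)$ and $u=G*F$. The function $C$ is
even, bounded and $C^1$.

\smallskip
\emph{Step 1: after a choice of sign, $C(0)\ge0$.}
At $y=0$, \eqref{C} gives $\int\phi\,(Wu-F)=0$. The function
$Wu-F=Q_+^{p-1}((p-1)Q-p\kappa)$ is positive on $(-\rho,\rho)$ and zero outside,
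and $W\phi\not\equiv0$. So $\phi$ takes both signs on $(0,\rho)$. By evenness and
Lemma \ref{osc}, we may assume that, for some $r\in(0,\rho)$,
\[
\phi\ge0\ \text{ on }(0,r),\qquad \phi\le0\ \text{ on }(r,\infty).
\]
The ratio $F/(Wu-F)=Q/((p-1)Q-p\kappa)$ is nonincreasing on $(0,\rho)$. If $c$ is
its value at $r$, then $C(0)=\int\phi\,\big(F-c(Wu-F)\big)\ge0$.

\smallskip
\emph{Step 2: $g=\phi/\psi$ is nonincreasing on $(0,\infty)$.}
Otherwise $g(t_1)<c<g(t_2)$ for some $0<t_1<t_2$ and $c\ne0$. Choose
$0<t_0<r<t_3$ with $\phi(t_0)>0>\phi(t_3)$. The function $\phi-c\psi$ lies in the
kernel and equals $(g(t)\mp c)\psi(t)$ at $\pm t$. If $c>0$, then $t_2<r$ and its
signs at $-t_2,t_1,t_2,t_3$ alternate. If $c<0$, then $t_1>r$ and its signs at
$-t_1,t_0,t_1,t_2$ alternate. Both cases contradict Lemma \ref{osc}.

\smallskip
\emph{Step 3: $C(y)<C(0)$ for $y>0$.}
For $(X,Y)=(u,F)$ or $(F,u)$ and $t,y\ge0$, put
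\[
I_{X,Y}(t)=\int_t^\infty X\big(\min\{b-y,t\}\big)\,|Y'(b)|\,db,
\qquad T_y=I_{u,F}+I_{F,u}.
\]
Then $T_y(\infty)=0$ and $T_0=2uF$. Since
$-I_{X,Y}'(t)=X(t-y)|Y'(t)|+|X'(t)|Y(t+y)$, we have
\[
-T_y'(t)=\psi(t)\Big[F(t-y)+F(t+y)+W(t)\big(u(t-y)+u(t+y)\big)\Big].
\]
By \eqref{C}, therefore,
\begin{equation}\label{CT}
2C(y)=-\int_0^\infty g\,T_y'\,dt,
\end{equation}
and the integral converges absolutely.

Fix $y>0$. The function $J(b)=X(\min\{b-y,0\})/X(0)$ is nondecreasing and at most
$1$. Considering $b\le y$ and $b>y$ separately, we see that
$X(\min\{b-y,t\})\ge X(t)J(b)$. Hence
\[
I_{X,Y}(t)\ge X(t)\int_t^\infty J\,|Y'|
\ge X(t)\,\frac{Y(t)}{Y(0)}\int_0^\infty J\,|Y'|
=\frac{u(t)F(t)}{u(0)F(0)}\,I_{X,Y}(0),
\]
where the second inequality holds because $J$ is nondecreasing. For $X=u$ and
$0<t<\rho$ the first inequality is strict, since the pointwise bound is strict
for $t<b<t+y$. Thus, with $\theta=T_y(0)/T_0(0)\le1$, the function
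$H=T_y-\theta T_0$ is nonnegative, positive on $(0,\rho)$, and zero at $0$ and at
$\infty$. Insert $g(t)=\int_r^tdg$ in \eqref{CT} and apply Fubini's theorem, which
is allowed since $g$ is monotone. This gives
\[
2C(y)-2\theta C(0)=-\int_0^\infty g\,H'\,dt=\int_0^\infty H\,dg<0,
\]
because $dg\le0$ and $g$ is not constant on $(0,\rho)$. By Step 1,
$C(y)<\theta C(0)\le C(0)$.

\smallskip
\emph{Step 4: the dilation identity.}
Since $Q'=G*F'$ and $F'=WQ'$, Lemma \ref{dil} gives
\[
tQ'=G*(tF')+(tG)*F'=G*\big(W\,tQ'+\sigma*F'\big),
\]
with all terms in $L^1$. Multiply by $W\phi$ and integrate. As $G*(W\phi)=\phi$,
the terms containing $tQ'$ cancel, and we are left with
\[
0=\int_\R\phi\,(\sigma*F')=-2\int_0^\infty k\,C'\,dy
=2\int_0^\infty k'(y)\big(C(y)-C(0)\big)\,dy .
\]
The last integral is positive by Lemma \ref{dil} and Step 3, a contradiction.
\end{proof}

Taking $\kappa=0$ proves Theorem \ref{line} for $N\ge2$ and solutions of Morse
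index one. This includes the ground states: they minimize
$\langle Pv,v\rangle/\|v\|_{p+1}^2$, so $P-W\ge0$ on a hyperplane.

\section{Uniqueness}

\subsection{The branch}

Let $f'\in L^1(\R)$, $\lambda>0$ and $v=e^{-\lambda|\cdot|}*f$. From
$\lambda^2v-v''=2\lambda f$ we get $4\lambda fv'=(\lambda^2v^2-v'^2)'$, whence
\begin{equation}\label{mode}
\int_0^\infty fv'=\frac{f(\infty)^2}{\lambda}
+\frac{v'(0)^2-\lambda^2v(0)^2}{4\lambda}.
\end{equation}
Here $v'(0)=0$ if $f$ is even, and $v(0)=0$ if $f$ is odd. Summing over the terms
of \eqref{G}, and using $\sum c_j/\lambda_j=1/(2\A)$, we obtain
\begin{equation}\label{ham}
\int_0^\infty f\,(G*f)'\le\frac{f(\infty)^2}{2\A}\quad(f\text{ even}),
\qquad
\int_0^\infty f\,(G*f)'\ge0\quad(f\text{ odd}).
\end{equation}

\begin{lemma}\label{mean}
Let $V$ be a continuous potential, strictly decreasing on $(0,\infty)$. If
$\phi\in\ker(P-V)$ is even and $\int V\phi=0$, then $\phi=0$.
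\end{lemma}

\begin{proof}
The functions $f(t)=\int_0^tV\phi$ and $\Phi=G*f$ are odd and vanish at infinity,
and $\Phi'=\phi$. By \eqref{ham} and two integrations by parts,
\[
0\le\int_0^\infty f\,\Phi'=-\int_0^\infty V\Phi'\Phi
=\frac12\int_0^\infty\Phi^2\,dV .
\]
Since $V$ is strictly decreasing, $\Phi=0$.
\end{proof}

For two profiles $Q$ and $\tilde Q$, with constants $\kappa$ and $\tilde\kappa$,
put
\[
V[Q,\tilde Q]=p\int_0^1\big(\theta Q+(1-\theta)\tilde Q\big)_+^{p-1}\,d\theta .
\]
Then $w=Q-\tilde Q$ satisfies
\begin{equation}\label{diff}
w=G*\big(V[Q,\tilde Q]\,w\big)+\kappa-\tilde\kappa .
\end{equation}
Unless both profiles are constant, $V[Q,\tilde Q]$ is strictly decreasing on the
part of $(0,\infty)$ where it is positive.

\begin{lemma}\label{branch}
For each $h>0$ there is exactly one profile $Q_h$ with $Q_h(0)=h$. Both
$Q_h\in L^\infty(\R)$ and its constant $\kappa(h)$ depend continuously on $h$. If
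$ph^{p-1}\le\A$, then $Q_h\equiv h$ and $\kappa(h)>0$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} Let $Q(0)=\tilde Q(0)$, where the profiles are not both
constant. Put $w=Q-\tilde Q$ and $V=V[Q,\tilde Q]$, so that $w(0)=0$ and
$V(\infty)\le\A$. By \eqref{diff} and \eqref{ham} with $f=Vw$,
\[
\frac{V(\infty)w(\infty)^2}2-\frac12\int_0^\infty w^2\,dV=\int_0^\infty Vww'
\le\frac{V(\infty)^2w(\infty)^2}{2\A}\le\frac{V(\infty)w(\infty)^2}2 .
\]
Hence $Vw=0$. By \eqref{diff}, $w$ is constant, so $w=0$.

\smallskip
\emph{A bound.} Put $\A_\ell=\ell\big/\iint_{(0,\ell)^2}G_-$. Then $\A_\ell\ge\A$
and $\A_\ell\to\A$ as $\ell\to\infty$. Suppose that $W$ is nonincreasing, $\psi>0$
and $\psi\ge G_-(\one_{(0,\ell)}W\psi)$ on $(0,\infty)$. Then \eqref{S}, with
$V=W(\ell)\one_{(-\ell,\ell)}$ and $\eta=\one_{(0,\ell)}$, gives
\begin{equation}\label{bound}
W(\ell)\le\A_\ell .
\end{equation}
In particular, \eqref{bound} holds for every $\ell$ and every nonconstant
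profile. It is clear for constant ones.

\smallskip
\emph{Existence.} If $ph^{p-1}\le\A$, take the constant $h$. Otherwise choose
$\ell$ and $0<m<h$ with $pm^{p-1}=\A_\ell$. Let $\mathcal K$ be the convex set of
continuous even functions $Q$, nonincreasing on $(0,\infty)$, with $Q(0)=h$ and
$Q\ge h-h^p/\A$. For $Q\in\mathcal K$ let $F_Q=Q_+^p$ on $[-\ell,\ell]$ and
$F_Q=\min\{Q_+,m\}^p$ elsewhere. The map
\[
Q\longmapsto h+G*F_Q-(G*F_Q)(0)
\]
sends $\mathcal K$ into an equicontinuous subset of $\mathcal K$ and is continuous
for locally uniform convergence. By the Schauder--Tychonoff theorem it has a
fixed point $Q$.

The function $F_Q$ is not constant, for otherwise $Q\equiv h$ and $F_Q$ would
jump at $\ell$. So $\psi=G_-(-dF_Q)$ is positive and
$\psi\ge G_-(\one_{(0,\ell)}W\psi)$. By \eqref{bound}, $Q(\ell)\le m$, that is,
$F_Q=Q_+^p$. Now $\psi=G_-(W\psi)$, so \eqref{bound} holds for every $\ell$ and
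$W(\infty)\le\A$. Thus $Q$ is a profile.

\smallskip
\emph{Continuity.} Let $h_n\to h>0$. The functions $Q_{h_n}$ are uniformly
bounded and equicontinuous. Any locally uniform limit of a subsequence solves the
equation and satisfies \eqref{bound} for every $\ell$, so it equals $Q_h$. Hence
$\kappa(h_n)\to\kappa(h)$, and therefore $Q_{h_n}(\infty)\to Q_h(\infty)$. By
monotonicity, the convergence is uniform.
\end{proof}

\subsection{Proof of Theorems \ref{line} and \ref{unique} for $N\ge2$}\label{cont}

Write $W_h=p(Q_h)_+^{p-1}$. By Lemmas \ref{sym} and \ref{branch}, every solution
of \eqref{Q} is a translate of some $Q_h$ with $\kappa(h)=0$. Suppose that there
is one, and let $h_0$ be the smallest zero of $\kappa$. Then $\kappa>0$ on
$(0,h_0)$.

\smallskip
\emph{Step 1: $\Lambda(W_{h_0})\ge0$.}
For $0\le h\le h_0$ let $V_h=V[Q_h,Q_{h_0}]$, where $Q_0=0$. These functions
depend continuously on $h$ and are strictly decreasing on $(0,\infty)$. They are
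potentials, since $V_h(\infty)=Q_h(\infty)^{p-1}\le\A/p$. The path runs from
$V_0=Q_{h_0}^{p-1}$ to $V_{h_0}=W_{h_0}$. By Lemma \ref{schur} with $v=Q_{h_0}$,
we have $\Lambda(V_0)>0$.

Let $0<h<h_0$, and let $\phi\in\ker(P-V_h)$ be even. Multiply \eqref{diff} for
$w=Q_h-Q_{h_0}$ by $V_h\phi\in L^1$ and integrate. This gives
$\kappa(h)\int V_h\phi=0$, so $\phi=0$ by Lemma \ref{mean}. Thus $\Lambda(V_h)$
does not vanish on $[0,h_0)$, and the claim follows by continuity.

\smallskip
\emph{Step 2: $\kappa<0$ on $(h_0,\infty)$.}
Call $h$ \emph{good} if $\kappa(h)\le0$ and $\Lambda(W_h)\ge0$. This is a closed
condition, and $h_0$ is good. If $h$ is good, Proposition \ref{key} shows that
$\Lambda(W_h)>0$ and that $P-W_h$ is invertible on even functions. The same is
then true of $P-V[Q_{h'},Q_{h''}]$ for $h',h''$ near $h$. By \eqref{diff} and
Lemma \ref{reg}, $\kappa$ is therefore injective near $h$.

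Consequently, if all points of $[h_0,h_1]$ are good, then $\kappa$ is strictly
monotone on a neighborhood of this interval. It is decreasing there, because it
is positive to the left of $h_0$. So the points slightly beyond $h_1$ are also
good. It follows that every $h\ge h_0$ is good, and that $\kappa$ is strictly
decreasing on $[h_0,\infty)$.

\smallskip
Hence every solution of \eqref{Q} is a translate of $Q=Q_{h_0}$. By Step 1 and
Proposition \ref{key}, the kernel of $P-W_{h_0}$ is spanned by $Q'$. The Morse
index is one by \eqref{odd}, Step 1 and
$\langle(P-W_{h_0})Q,Q\rangle=(1-p)\int Q^{p+1}<0$. \qed

\subsection{Proof of Theorem \ref{line} for $N=1$}

Here $s<\frac12$ and $\alpha<0$. The function $k$ is no longer monotone, but the
proof of Lemma \ref{mean} now applies in the variable $x$. The Riesz kernel is
\begin{equation}\label{riesz}
R(x)=c|x|^{2s-1}=c'\int_0^\infty e^{-\lambda|x|}\lambda^{-2s}\,d\lambda .
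\end{equation}
Put $\mathcal V=p|x|^\alpha U^{p-1}=|x|^{-2s}W(\log|x|)$. By \eqref{Q},
$W\le Ce^{-\varepsilon|t|}$ with $\varepsilon=2s+\alpha>0$. So $\mathcal V\in L^r$
for all $r$ near $\frac1{2s}$.

First, $\mathcal V$ is strictly decreasing on $(0,\infty)$. To see this, repeat
the proof of Lemma \ref{sym} for $U=R*(|x|^\alpha U^p)$ and $a>0$. We have
$|2a-x|^\alpha\ge|x|^\alpha$ for $x>a$, and
$\|R*(\mathcal V\one_{E_a})\|_\infty$ is controlled by the norms of
$\mathcal V\one_{E_a}$ in two spaces $L^r$, with $r$ on either side of
$\frac1{2s}$. The plane cannot stop at a point $a_0>0$, since $U$ would then be
symmetric about $0$ and $a_0$, hence periodic. So $U$ is nonincreasing, and the
claim follows from $\alpha<0$.

Let $\phi\in\ker(P-W)$; it is bounded by Lemma \ref{reg}. Since
$e^{\gamma t}G\in L^1$ for $|\gamma|<\beta$, and multiplication by $W$ gains
$\varepsilon$ in the exponent, iterating $\phi=G*(W\phi)$ shows that
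$e^{\gamma t}\phi$ is bounded for $|\gamma|<\beta$. Hence
$M(\phi)=\int e^{\beta t}W\phi\,dt$ is well defined. As $Q'$ is a nonzero element
of the kernel, it suffices to show that $M(\phi)=0$ implies $\phi=0$.

If $M(\phi)=0$, then $\phi=\tilde G*(W\phi)$ with $\tilde G=G-c_0e^{-\beta t}$,
and $e^{\gamma t}\tilde G\in L^1$ for $\beta<\gamma<\beta+2$. The same iteration
shows that $e^{(\beta+1)t}\phi$ is bounded. So $w=|x|^{-\beta}\phi(\log|x|)$ is
$O(|x|^{-\beta})$ at the origin and $O(|x|^{2s-2})$ at infinity. In particular
$\mathcal Vw\in L^1$, and $\int_0^\infty\mathcal Vw\,dx=M(\phi)=0$.

The odd function $f(x)=\int_0^x\mathcal Vw$ is thus bounded and
$O(|x|^{-1-\varepsilon})$ at infinity. The odd function $\Phi=R*f$ vanishes at
infinity and satisfies $\Phi'=w$, and $\mathcal V\Phi^2\to0$ at the origin.
Integrate \eqref{mode} as in \eqref{riesz}, which is allowed because
$R\in L^1+L^\infty$. We obtain
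\[
0\le\int_0^\infty f\,\Phi'=-\int_0^\infty\mathcal V\,\Phi'\Phi
=\frac12\int_0^\infty\Phi^2\,d\mathcal V .
\]
Hence $\Phi=0$ and $\phi=0$. This completes the proof of Theorems \ref{main} and
\ref{line}. \qed

\end{document}
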